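\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\ga}{\mathfrak a}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
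\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\RRe}{Re}

\begin{document}

\begin{center}
{\Large\bf Jordan structures of elliptic operators and \\[2mm]
Dirichlet-to-Neumann maps without unique continuation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Consider a second-order elliptic operator with bounded measurable coefficients on a
bounded Lipschitz domain in $\R^d$, where $d\geq2$, together with a local or non-local
Robin boundary condition. Every complex number gives rise to four partitions: the sizes
of the Jordan blocks of the Robin and of the Dirichlet realization, and the partial null
and pole multiplicities of the difference of the Dirichlet-to-Neumann map and the boundary
operator. We determine exactly which quadruples occur. The answer is the positivity of two
Littlewood--Richardson coefficients. Necessity follows from a description of the Jordan
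chains that the Dirichlet-to-Neumann map detects. For sufficiency we construct, on every
domain and for every Robin condition, operators with prescribed detected and undetected
chains. Their principal coefficients are H\"older continuous of every order less than one,
whereas for Lipschitz coefficients all chains are detected.
\end{abstract}

\section{Introduction}\label{S1}

A Dirichlet-to-Neumann map turns an eigenvalue problem in a domain into a problem for an
operator function on the boundary, and one would like to know how much spectral information
survives this reduction. The question has been studied for self-adjoint operators in,
e.g.\ \cite{BR}, and for non-self-adjoint operators in, e.g.\ \cite{BE,BGHN,BHMNW,BMNW}.
In the latter case the information attached to an eigenvalue consists of its Jordan chains,
and these are the subject of this paper.

Let $\cA$ be a second-order elliptic expression in divergence form with complex
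$L_\infty$-coefficients on a bounded Lipschitz domain $\Omega\subset\R^d$, where $d\geq2$.
Let $A_D$ be the Dirichlet realization, let $A_B$ be the realization with the Robin condition
$\gamma_Nf=B\Tr f$, and let $D(\lambda)$ be the Dirichlet-to-Neumann map.
Behrndt and ter Elst proved in \cite{BE} Theorem~4.1 that the trace map is a bijection from
the Jordan chains of $A_B$ at $\lambda_0$ onto the Jordan chains of
\[
M(\lambda)=D(\lambda)-B
\]
at $\lambda_0$, provided that $\lambda_0\in\rho(A_D)$. They also observed that this fails in
general at Dirichlet eigenvalues, because of the compactly supported eigenfunction of
Filonov \cite{Fil}. Our aim is to find out precisely what remains true.

Fix an arbitrary $\lambda_0\in\C$. Let $\nu$ and $\delta$ be the partitions formed by the sizes
of the Jordan blocks of $A_B$ and $A_D$ at $\lambda_0$. Let $\zeta$ and $\pi$ be the partitions
formed by the partial null and pole multiplicities of the meromorphic function $M$ at
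$\lambda_0$. The theorem in \cite{BE} gives $\nu=\zeta$ if $\delta$ is empty.
For a Schr\"odinger operator, unique continuation leads to $\nu=\zeta$ and $\delta=\pi$ at all
points, see Theorem~\ref{tlip}. For general coefficients the situation is quite different.
Write $c^\nu_{\alpha\zeta\beta}$ for the coefficient of the Schur function $s_\nu$ in the product
$s_\alpha s_\zeta s_\beta$. Our main result, Theorem~\ref{tmain}, states that for any given
$\Omega$, $B$ and $\lambda_0$ a quadruple $(\nu,\delta,\zeta,\pi)$ belongs to some elliptic
expression $\cA$ \emph{if and only if} there are partitions $\alpha$ and $\beta$ with
\begin{equation}\label{eLR}
c^\nu_{\alpha\zeta\beta}>0\quad\text{and}\quad c^\delta_{\alpha\pi\beta}>0 .
\end{equation}
The partitions $\alpha$ and $\beta$ measure the failure of unique continuation for $\cA$ and for
its adjoint. One consequence is the optimal estimate
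\[
\zeta_1\leq\nu_1\leq\zeta_1+\delta_1+\delta_2
\]
for the length $\nu_1$ of the longest Jordan chain of $A_B$. Thus at a semisimple Dirichlet
eigenvalue the Dirichlet-to-Neumann map can underestimate this length by two, but never by more.

The necessity of \eqref{eLR} comes from Theorem~\ref{tchain}, which identifies the Jordan chains
of $A_B$ whose traces form a Jordan chain of $M$. That theorem is an elliptic counterpart of the
Kalman decomposition and of the pole-zero theory of linear systems \cite{BGKR,Kal,Ros}.
Several related results are known. Under a unique continuation hypothesis the poles of a Weyl
function are the isolated eigenvalues of the corresponding extension, see \cite{BMNW} Theorem~4.4,
and detectable subspaces were introduced in \cite{BHMNW} for the case without this hypothesis.
Index formulas for the difference of the total algebraic multiplicities are in \cite{BGHN}.
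For Jordan chains in the setting of Birman--Schwinger operators and of generalized Nevanlinna
functions we refer to \cite{BEG} and \cite{BL}. The passage from invariant subspaces to
Littlewood--Richardson coefficients is the theorem of Green and Klein \cite{Kle}.

Most of the work is needed for the sufficiency of \eqref{eLR}. The counterexamples to unique
continuation in \cite{Fil,Man,Mil,Pli} provide one solution that vanishes on an open set.
We use the mechanism of Pli\'s \cite{Pli} as a building block. However, we have to prescribe the
full algebraic eigenspaces of the four operators $A_D$, $A_B$, $A_D^*$ and $A_B^*$ at the same time,
and to exclude all further generalized eigenvectors.

The paper is organized as follows. Section~\ref{S2} contains the notions on Jordan chains and
partitions, and Section~\ref{S3} introduces the differential operators. In Section~\ref{S4} we state
the main results and prove the necessity of \eqref{eLR}. The construction which gives the sufficiency
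occupies Section~\ref{S5}. In Section~\ref{S6} we consider Lipschitz coefficients and symmetric forms,
for which the answer is much simpler.

\section{Jordan chains of operators and meromorphic operator functions}\label{S2}

All vector spaces are complex. We fix $\lambda_0\in\C$ and write $z=\lambda-\lambda_0$.
Vectors $f_0,\ldots,f_k$ in the domain of an operator $A$ form a {\bf Jordan chain} for $A$ at
$\lambda_0$ if $f_0\neq0$ and $(A-\lambda_0)f_j=f_{j-1}$ for all $j$, where $f_{-1}=0$.

A {\bf partition} is a non-increasing sequence $\nu=(\nu_1,\nu_2,\ldots)$ of non-negative integers
with $|\nu|=\sum_j\nu_j<\infty$. By a {\bf nilpotent space} we mean a finite-dimensional space equipped
with a nilpotent operator. Its {\bf type} is the partition formed by the sizes of the Jordan blocks.
Isomorphisms of nilpotent spaces are required to intertwine the operators.

Let $\cH_1,\cH_2$ be Banach spaces and let $M$ be an $\cL(\cH_1,\cH_2)$-valued function which is
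meromorphic near $\lambda_0$. Following Gohberg and Sigal \cite{GS}, we call
$\{\varphi_0,\ldots,\varphi_k\}$ a {\bf Jordan chain} for $M$ at $\lambda_0$ if $\varphi_0\neq0$ and
there is a holomorphic function $\varphi$ near $\lambda_0$ with
\[
\varphi(\lambda)=\sum_{j=0}^kz^j\varphi_j+O(z^{k+1})
\quad\text{and}\quad M(\lambda)\varphi(\lambda)=O(z^{k+1}).
\]
For holomorphic $M$ this is the definition of Keldysh \cite{Kel}, which is used in \cite{BE}.
Denote by $[\Phi]$ the principal part at $\lambda_0$ of a meromorphic germ $\Phi$, and set
\[
\cZ(M)=\{[\Phi]:[M\Phi]=0\},\qquad \cP(M)=\{[M\Phi]:[\Phi]=0\},
\]
where $\Phi$ runs through the $\cH_1$-valued meromorphic germs. Then $\{\varphi_0,\ldots,\varphi_k\}$
is a Jordan chain for $M$ if and only if
\begin{equation}\label{echain}
\varphi_0\neq0\quad\text{and}\quad\sum_{j=0}^kz^{j-k-1}\varphi_j\in\cZ(M).
\end{equation}
We equip $\cZ(M)$ and $\cP(M)$ with the operator $[\Psi]\mapsto[z\Psi]$. If these spaces are
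finite-dimensional, then their types are the {\bf partial null multiplicities} and the
{\bf partial pole multiplicities} of $M$ at $\lambda_0$. In terms of a local Smith form these are the
positive exponents and the moduli of the negative exponents.

Recall that $c^\nu_{\alpha\mu\beta}$ is the coefficient of $s_\nu$ in $s_\alpha s_\mu s_\beta$.
So $c^\nu_{\alpha\mu\beta}=\sum_\kappa c^\kappa_{\alpha\mu}\,c^\nu_{\kappa\beta}$ in terms of the usual
Littlewood--Richardson coefficients.

\begin{lemma}\label{lGK}
A nilpotent space $E$ of type $\nu$ has invariant subspaces $E'\subset E''$ such that $E'$, $E''/E'$
and $E/E''$ are of type $\alpha$, $\mu$ and $\beta$ if and only if $c^\nu_{\alpha\mu\beta}>0$.
\end{lemma}

\begin{proof}
By the Green--Klein theorem, a nilpotent space of type $\nu$ has an invariant subspace of type $\kappa$
with quotient of type $\beta$ if and only if $c^\nu_{\kappa\beta}>0$; see \cite{Kle} and \cite{Ful}
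Section~2. Apply this twice.
\end{proof}

We also use some standard consequences of the Littlewood--Richardson rule, see \cite{Mac} Chapter~I.
If $c^\nu_{\alpha\mu\beta}>0$, then $\mu_j\leq\nu_j$ for all $j$, one has $|\nu|=|\alpha|+|\mu|+|\beta|$, and
\begin{equation}\label{edom}
\sum_{j=1}^k(\alpha\cup\mu\cup\beta)_j\leq\sum_{j=1}^k\nu_j\leq\sum_{j=1}^k(\alpha_j+\mu_j+\beta_j)
\end{equation}
for all $k$. Here $\alpha\cup\mu\cup\beta$ consists of all parts of the three partitions.
The coefficient is positive for $\nu=\alpha\cup\mu\cup\beta$ and for $\nu=\alpha+\mu+\beta$.
Finally, if $\mu_j\leq\nu_j$ for all $j$, then $c^\nu_{\alpha\mu}>0$ for some $\alpha$.

\section{Elliptic operators and their generalized eigenvectors}\label{S3}

We work in the setting of \cite{BE} Section~3, where the facts recalled before Lemma~\ref{lmero} can be found.
Let $d\geq2$ and let $\Omega\subset\R^d$ be a bounded connected open set with Lipschitz boundary $\Gamma$
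and trace map $\Tr\colon H^1(\Omega)\to H^{1/2}(\Gamma)$. The symbols $(\cdot,\cdot)$ and $\perp$ refer to
$L_2(\Omega)$, and $V^*$ is the antidual of a space $V$. Let $c_{kl},b_k,c_k,c_0\in L_\infty(\Omega)$ be
complex valued, and suppose that $\RRe\sum c_{kl}\,\xi_k\overline{\xi_l}\geq\mu|\xi|^2$ on $\Omega$ for all
$\xi\in\C^d$, with some $\mu>0$. On $H^1(\Omega)$ consider the form
\[
\ga(f,g)=\int_\Omega\Bigl(\sum_{k,l}c_{kl}\,\partial_lf\,\overline{\partial_kg}
+\sum_kc_k\,\partial_kf\,\overline g+\sum_kb_kf\,\overline{\partial_kg}+c_0f\overline g\Bigr)
\]
and let $\cA f$ be the restriction of $\ga(f,\cdot)$ to $H^1_0(\Omega)$. If $\cA f\in L_2(\Omega)$, then the
{\bf co-normal derivative} $\gamma_Nf\in H^{-1/2}(\Gamma)$ is determined by
$\langle\gamma_Nf,\Tr g\rangle=\ga(f,g)-(\cA f,g)$ for all $g\in H^1(\Omega)$. The dual form gives
$\wt\cA$ and $\wt\gamma_N$ in the same way, and
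\begin{equation}\label{egreen}
(\cA f,g)-(f,\wt\cA g)=\langle\Tr f,\wt\gamma_Ng\rangle-\langle\gamma_Nf,\Tr g\rangle
\end{equation}
whenever $f,g\in H^1(\Omega)$ and $\cA f,\wt\cA g\in L_2(\Omega)$.

Throughout, $B\in\cL(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))$ is such that
$\RRe\langle B\varphi,\varphi\rangle\leq\eta\|\varphi\|^2_{L_2(\Gamma)}$ for some $\eta>0$ and all
$\varphi\in H^{1/2}(\Gamma)$. Let $\ga_D$ be the restriction of $\ga$ to $V_D=H^1_0(\Omega)$, and let
$\ga_B(f,g)=\ga(f,g)-\langle B\Tr f,\Tr g\rangle$ on $V_B=H^1(\Omega)$. Both forms become coercive after
adding a multiple of the inner product. The associated operators $A_D$ and $A_B$ have compact resolvent.
They are the realizations of $\cA$ with the boundary conditions $\Tr f=0$ and $\gamma_Nf=B\Tr f$.
Their adjoints are obtained by replacing $\cA$ and $B$ with $\wt\cA$ and $B^*$.

For $\lambda\in\rho(A_D)$ and $\varphi\in H^{1/2}(\Gamma)$ let $\Pi(\lambda)\varphi\in H^1(\Omega)$ be the unique
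solution of $(\cA-\lambda)f=0$ with $\Tr f=\varphi$. The {\bf Dirichlet-to-Neumann map} is
$D(\lambda)=\gamma_N\Pi(\lambda)$.

\begin{lemma}\label{lmero}
The functions $(A_D-\lambda)^{-1}$, $\Pi(\lambda)$ and $D(\lambda)$ are meromorphic on $\C$ with values in
$\cL(L_2(\Omega),H^1(\Omega))$, $\cL(H^{1/2}(\Gamma),H^1(\Omega))$ and
$\cL(H^{1/2}(\Gamma),H^{-1/2}(\Gamma))$.
\end{lemma}

\begin{proof}
Fix $\lambda_1\in\rho(A_D)$. The resolvent is meromorphic in $\cL(L_2(\Omega))$ and $(A_D-\lambda_1)^{-1}$ is
bounded into $H^1(\Omega)$. So the first claim follows from the resolvent identity. For the other two use
$\Pi(\lambda)=(I+(\lambda-\lambda_1)(A_D-\lambda)^{-1})\Pi(\lambda_1)$ and
$\langle D(\lambda)\varphi,\Tr g\rangle=\ga(\Pi(\lambda)\varphi,g)-\lambda(\Pi(\lambda)\varphi,g)$.
\end{proof}

Write $N=\cA-\lambda_0$. Let $R$ be the space of all $f$ such that $N^nf\in H^1(\Omega)$ for all $n\geq0$ and
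$N^nf=0$ for large $n$. The algebraic eigenspaces of $A_D$ and $A_B$ at $\lambda_0$ are
\begin{align*}
R_D&=\{f\in R:\Tr N^nf=0\text{ for all }n\geq0\},\\
R_B&=\{f\in R:\gamma_NN^nf=B\Tr N^nf\text{ for all }n\geq0\}.
\end{align*}
Their intersection
\[
R_0=\{f\in R:\Tr N^nf=0\text{ and }\gamma_NN^nf=0\text{ for all }n\geq0\}
\]
does not depend on $B$. With the operator $N$ these three spaces are nilpotent spaces. Starting from
$\wt N=\wt\cA-\overline{\lambda_0}$ and $B^*$ we define $\wt R_D$, $\wt R_B$ and $\wt R_0$. The Riesz projections
of an operator and of its adjoint are adjoint to each other. Hence the inner product is non-degenerate on
$R_D\times\wt R_D$ and on $R_B\times\wt R_B$. Moreover, \eqref{egreen} gives
\begin{equation}\label{eadj}
(Nf,g)=(f,\wt Ng)\quad\text{for all }f\in H^1(\Omega)\text{ with }\cA f\in L_2(\Omega)\text{ and all }g\in\wt R_0 .
\end{equation}
In particular, $R\cap\wt R_0^\perp$ is invariant under $N$.

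We need the following classical unique continuation theorem.

\begin{lemma}\label{luc}
Suppose that $c_{kl}$ and $b_k$ are locally Lipschitz continuous on a connected open set $O$.
If $w\in H^1_{\rm loc}(O)$ satisfies $(\cA-\lambda)w=0$ and vanishes on a ball, then $w=0$.
\end{lemma}

\begin{proof}
One has $w\in H^2_{\rm loc}(O)$ and locally $|\sum c_{kl}\partial_k\partial_lw|\leq C(|w|+|\nabla w|)$.
Let $\xi,\xi'\in\R^d$ be linearly independent. The polynomial
$\tau\mapsto\sum c_{kl}(\xi_k+\tau\xi'_k)(\xi_l+\tau\xi'_l)$ has one root in each of the open upper and lower
half-planes, as one sees by deforming $(c_{kl})$ linearly to the identity. So the roots are simple, and the
uniqueness theorem for elliptic operators with Lipschitz principal coefficients and simple complex
characteristics applies; see \cite{Hor} Section~17.2.
\end{proof}

\section{Jordan structures of Robin realizations}\label{S4}

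We keep the assumptions of Section~\ref{S3}. The point $\lambda_0\in\C$ is arbitrary and
$M(\lambda)=D(\lambda)-B$. For $f\in R$ set
\[
\widehat f(\lambda)=\sum_{n\geq0}z^{-n-1}N^nf .
\]
The first theorem describes which chains are detected by $M$.

\begin{theorem}\label{tchain}
The following holds.
\begin{enumerate}
\item Let $\{f_0,\ldots,f_k\}$ be a Jordan chain for $A_B$ at $\lambda_0$. Then $\{\Tr f_0,\ldots,\Tr f_k\}$ is a
Jordan chain for $M$ at $\lambda_0$ if and only if $f_0\notin R_0$ and $f_k\in R_0+\wt R_0^\perp$.
Every Jordan chain for $M$ at $\lambda_0$ arises in this way.
\item The maps $f\mapsto\Tr\widehat f$ and $f\mapsto\gamma_N\widehat f$ induce isomorphisms of nilpotent spaces
\[
\frac{R_B\cap\wt R_0^\perp}{R_0\cap\wt R_0^\perp}\cong\cZ(M)
\quad\text{and}\quad
\frac{R_D\cap\wt R_0^\perp}{R_0\cap\wt R_0^\perp}\cong\cP(M).
\]
\item The trace map is a bijection from the Jordan chains for $A_B$ at $\lambda_0$ onto those for $M$ if and only if
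$R_0=\wt R_0=\{0\}$.
\end{enumerate}
\end{theorem}

If $\lambda_0\in\rho(A_D)$, then $R_0=\wt R_0=\{0\}$ and one recovers \cite{BE} Theorem~4.1.

We define the {\bf Jordan data} $(\nu,\delta,\zeta,\pi,\alpha,\beta)$ of $\cA$ at $\lambda_0$ as the types of the six spaces
\[
R_B,\quad R_D,\quad\cZ(M),\quad\cP(M),\quad R_0\cap\wt R_0^\perp,\quad\wt R_0 .
\]
Further, we call $\cA$ {\bf admissible} if the matrix $(c_{kl})$ is H\"older continuous on $\overline\Omega$ of every
order less than one, and is real symmetric in case $d\geq3$. Our main result is the following.

\begin{theorem}\label{tmain}
Fix $\Omega$, $B$ and $\lambda_0$. For partitions $\nu,\delta,\zeta,\pi,\alpha,\beta$ the following are equivalent.
\begin{enumerate}
\item[{\rm(i)}] They are the Jordan data at $\lambda_0$ of some $\cA$ as in Section~\ref{S3}.
\item[{\rm(ii)}] They are the Jordan data at $\lambda_0$ of some admissible $\cA$ which is equal to
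$-\Delta+\lambda_0$ near $\Gamma$.
\item[{\rm(iii)}] $c^\nu_{\alpha\zeta\beta}>0$ and $c^\delta_{\alpha\pi\beta}>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cineq}
The Jordan data satisfy $|\nu|-|\zeta|=|\delta|-|\pi|$. Moreover, $\zeta_k\leq\nu_k$, $\pi_k\leq\delta_k$ and
\begin{equation}\label{eineq}
\sum_{j=1}^k(\nu_j-\zeta_j)\leq\sum_{j=1}^{2k}\delta_j
\end{equation}
for all $k$. For any partitions $\zeta$ and $\delta$ there is an admissible $\cA$ for which \eqref{eineq} is an
equality for all $k$. Also, any partitions $\nu$ and $\zeta$ with $\zeta_k\leq\nu_k$ for all $k$ occur for some
admissible $\cA$.
\end{corollary}

\begin{proof}
We use Theorem~\ref{tmain} and the facts at the end of Section~\ref{S2}. By \eqref{edom},
\[
\sum_{j=1}^k(\nu_j-\zeta_j)\leq\sum_{j=1}^k(\alpha_j+\beta_j)
\leq\sum_{j=1}^{2k}(\alpha\cup\pi\cup\beta)_j\leq\sum_{j=1}^{2k}\delta_j .
\]
For equality choose $\alpha_j=\delta_{2j-1}$, $\beta_j=\delta_{2j}$, $\pi=\emptyset$ and $\nu=\alpha+\zeta+\beta$.
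For the last claim choose $\alpha$ with $c^\nu_{\alpha\zeta}>0$, and take $\delta=\alpha$ and $\beta=\pi=\emptyset$.
The other claims are immediate.
\end{proof}

\begin{remark}
Two small cases show effects which do not occur for the symmetric example in \cite{Fil}.
The data $\nu=(2)$, $\delta=(1,1)$, $\zeta=\pi=\emptyset$ and $\alpha=\beta=(1)$ satisfy (iii). Then $M$ has neither a
pole nor an eigenvector at $\lambda_0$ and the Dirichlet eigenvalue is semisimple, but $A_B$ has a Jordan chain of
length two. Next take $\nu=\delta=\beta=(1)$ and $\zeta=\pi=\alpha=\emptyset$. The operator constructed in
Section~\ref{S5} then has $R_0=\{0\}$. So $A_B$ has an eigenfunction with nonzero trace, although $M$ has no eigenvector.
\end{remark}

The proof of Theorem~\ref{tchain} rests on the next lemma, which does not involve $B$. By a {\bf meromorphic solution}
we mean an $H^1(\Omega)$-valued meromorphic germ $u$ at $\lambda_0$ with $(\cA-\lambda)u(\lambda)=0$.

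\begin{lemma}\label{lmain}
The principal parts of the meromorphic solutions are precisely the functions $\widehat f$ with $f\in R\cap\wt R_0^\perp$.
\end{lemma}

\begin{proof}
If $u=\sum_nz^nu_n$ is a meromorphic solution, then $Nu_n=u_{n-1}$ for all $n\in\mathbb Z$. Hence the residue $f=u_{-1}$
belongs to $R$ and $[u]=\widehat f$. Let $\cC$ be the space of all these residues. We have to show that
$\cC=R\cap\wt R_0^\perp$. Since $u_{-1}=N^nu_{n-1}$ for all $n\geq0$ and $\wt N$ is nilpotent on $\wt R_0$, it follows
from \eqref{eadj} that $\cC\perp\wt R_0$.

Let $P_D$ be the Riesz projection of $A_D$ at $\lambda_0$ and let $f\in R$. Then $(\cA-\lambda)\widehat f(\lambda)=-f$.
So $\widehat f(\lambda)+(A_D-\lambda)^{-1}f$ is a meromorphic solution, and its residue is $f-P_Df$. Therefore
\begin{equation}\label{eres}
f-P_Df\in\cC\quad\text{for all }f\in R .
\end{equation}
In particular $P_D\cC\subset\cC$.

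Now let $g\in\wt R_D$ and suppose that $g\perp P_D\cC$. Then $g\perp\cC$, since $P_D^*g=g$. Let $\varphi\in H^{1/2}(\Gamma)$.
For all $n\in\mathbb Z$ the function $z^n\Pi(\lambda)\varphi$ is a meromorphic solution. So all Laurent coefficients of
$\Pi(\lambda)\varphi$ are in $\cC$, and $\Pi(\lambda)\varphi\perp g$ for small $z\neq0$. The function
$g_\lambda=\sum_{n\geq0}\overline z^{\,-n-1}\wt N^ng$ has zero trace and satisfies $(\wt\cA-\overline\lambda)g_\lambda=-g$.
Hence \eqref{egreen} gives
\[
0=(\Pi(\lambda)\varphi,g)=\langle\varphi,\wt\gamma_Ng_\lambda\rangle .
\]
Consequently $\wt\gamma_N\wt N^ng=0$ for all $n$, that is, $g\in\wt R_0$. The inner product is non-degenerate on
$R_D\times\wt R_D$, so we conclude that $R_D\cap\wt R_0^\perp\subset P_D\cC\subset\cC$.

Finally let $f\in R\cap\wt R_0^\perp$. Then $P_Df\in R_D\cap\wt R_0^\perp$ by \eqref{eres} and the first part of the proof.
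So $f=(f-P_Df)+P_Df\in\cC$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tchain}}]
`(b)'. The meromorphic solutions are the germs $u=\Pi\Phi$ with $\Phi$ meromorphic, and then $\Tr u=\Phi$ and $\gamma_Nu=D\Phi$.
Since $\cA u=\lambda u$, the Laurent series of $u$ converges in the graph norm of $\cA$, and $\gamma_N$ can be applied termwise.
So Lemma~\ref{lmain} shows that the pairs $([\Phi],[M\Phi])$ are precisely the pairs
\[
\bigl(\Tr\widehat f,\ \gamma_N\widehat f-B\Tr\widehat f\,\bigr)\quad\text{with }f\in R\cap\wt R_0^\perp .
\]
The first entry vanishes if and only if $f\in R_D$, and the second if and only if $f\in R_B$.
Together with $\widehat{Nf}=[z\widehat f\,]$ this proves (b).

`(a)'. One has $\widehat{f_k}=\sum_{j=0}^kz^{j-k-1}f_j$, and the kernel of $f\mapsto\Tr\widehat f$ on $R_B$ is $R_0$.
By (b) it follows that $\Tr\widehat{f_k}\in\cZ(M)$ if and only if $f_k$ belongs to
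$R_0+(R_B\cap\wt R_0^\perp)=R_B\cap(R_0+\wt R_0^\perp)$. Also $\Tr f_0\neq0$ if and only if $f_0\notin R_0$.
Now use \eqref{echain}. Conversely, if \eqref{echain} holds, then the sum there equals $\Tr\widehat f$ for some
$f\in R_B\cap\wt R_0^\perp$. Set $f_j=N^{k-j}f$ for $j\leq k$. Then $\Tr f_j=\varphi_j$ for $j\geq0$, and
\begin{equation}\label{elift}
(A_B-\lambda_0)f_j=f_{j-1}\ \text{ for all }j\in\{0,\ldots,k\},\qquad f_{-1}\in R_0\cap\wt R_0^\perp .
\end{equation}
The last sentence of (a) is to be read in the sense of \eqref{elift}: the lift is a Jordan chain for the operator induced by
$A_B$ modulo $R_0\cap\wt R_0^\perp$. Equivalently, $f_0,\ldots,f_k$ are the last members of a Jordan chain for $A_B$ whose earlier
members, if there are any, have zero trace. Such earlier members cannot be avoided in general, and there are none if
$R_0\cap\wt R_0^\perp=\{0\}$.

`(c)'. If $R_0=\wt R_0=\{0\}$, then the traces of a Jordan chain form a Jordan chain by (a). Each Jordan chain for $M$ has a lift
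\eqref{elift} with $f_{-1}=0$, and it is unique by (b). Conversely, suppose that the traces of every Jordan chain for $A_B$ form a
Jordan chain for $M$. By (a) the space $R_0$ contains no eigenvector, so $R_0=\{0\}$. Then (a) gives $R_B\perp\wt R_0$, and
$\wt R_0=\{0\}$ by non-degeneracy.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}, first part}]
The implication `(ii)$\Rightarrow$(i)' is trivial.

`(i)$\Rightarrow$(iii)'. Consider the invariant subspaces $R_0\cap\wt R_0^\perp\subset R_B\cap\wt R_0^\perp$ of $R_B$.
The first is of type $\alpha$, and their quotient is of type $\zeta$ by Theorem~\ref{tchain}(b). By non-degeneracy and \eqref{eadj}
the space $R_B/(R_B\cap\wt R_0^\perp)$ is isomorphic to the antidual of $\wt R_0$, so it is of type $\beta$.
Hence $c^\nu_{\alpha\zeta\beta}>0$ by Lemma~\ref{lGK}. The same argument in $R_D$ gives $c^\delta_{\alpha\pi\beta}>0$.
\end{proof}

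\section{Operators with prescribed Jordan chains}\label{S5}

In this section we prove the implication `(iii)$\Rightarrow$(ii)'. In fact we prescribe more than the types.

A {\bf pair} $\cE=(E,\wt E)$ consists of two nilpotent spaces, with operators $N$ and $\wt N$, and a sesquilinear form on
$E\times\wt E$ such that $[Nf,g]=[f,\wt Ng]$. A pair is an {\bf extension} of $\cE$ if it contains $E$ and $\wt E$ as invariant
subspaces and its operators and form restrict to those of $\cE$. The extension is {\bf elementary} if the sum of the two dimensions
increases by one. By nilpotency every extension is reached by finitely many elementary ones. With the inner product of $L_2(\Omega)$,
both $(R_D,\wt R_D)$ and $(R_B,\wt R_B)$ are non-degenerate extensions of $(R_0,\wt R_0)$. The next theorem states that there is no
other restriction.

\begin{theorem}\label{treal}
Fix $\Omega$, $B$ and $\lambda_0$. Let $\cE_D$ and $\cE_B$ be non-degenerate extensions of a pair $\cE_0$. Then there are an
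admissible $\cA$, equal to $-\Delta+\lambda_0$ near $\Gamma$, and isomorphisms of pairs $\cE_D\to(R_D,\wt R_D)$ and
$\cE_B\to(R_B,\wt R_B)$, which agree on $\cE_0$ and map it onto $(R_0,\wt R_0)$.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{tmain}, second part}]
`(iii)$\Rightarrow$(ii)'. Choose $E'\subset E''\subset E$ as in Lemma~\ref{lGK} with $\mu=\zeta$. Let $\cE_B$ consist of $E$ and its
antidual. It is a non-degenerate extension of the pair formed by $E'$ and the annihilator of $E''$. These two spaces are of type
$\alpha$ and $\beta$, and the form vanishes on them. Define $\cE_D$ in the same way from $\delta$ and $\pi$. The two smaller pairs are
isomorphic, and we identify them with one pair $\cE_0$. Let $\cA$ be as in Theorem~\ref{treal}. Then $R_0\perp\wt R_0$, and
$R_0\subset R_B\cap\wt R_0^\perp\subset R_B$ corresponds to $E'\subset E''\subset E$. The analogous statement holds for $R_D$.
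By Theorem~\ref{tchain}(b) the Jordan data are the given partitions.
\end{proof}

For the proof of Theorem~\ref{treal} we may assume that $\lambda_0=0$, since a constant can be added to $c_0$.
We start with the Laplacian and add one generalized eigenvector at a time, by changing the coefficients in a shell.
The new vector vanishes behind the shell, so that it is not affected by later changes made there.

\subsection{Three lemmas}

The first lemma is a variant of the example of Pli\'s \cite{Pli}. We include a proof, because we need a nonvanishing gradient and
the case $d=2$. Let $\T$ be the unit circle, parametrized by the angle. Points of $\T^{d-1}\times\R$ are written as $(\theta,t)$.

\begin{lemma}\label{lplis}
There are $t_0\in(2,3)$, $C>0$, a function $p\colon[t_0,\infty)\to\C^{d\times d}$ and a function
$u\in C^\infty(\T^{d-1}\times[t_0,\infty))$ with the following properties.
\begin{enumerate}
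\item The function $p$ is smooth on $[t_0,3)$, equal to $I$ on $[3,\infty)$ and H\"older continuous of every order less than one.
Moreover, $\|p-I\|\leq\frac12$, and $p$ is real and diagonal if $d\geq3$.
\item If $t\geq3$, then $u=0$. If $t<3$, then $\nabla u\neq0$ and $|\divv(p(t)\nabla u)|\leq C|\nabla u|$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t<3$ put $s=e^{1/(3-t)}$, so that $ds/dt=s\log^2s$. We take $t_0$ close to $3$, which means that $s$ is large.
Let $\Phi(t)=\int_2^ts^4$. If $d=2$, set $\omega_n=(-1)^n$. If $d\geq3$, let $\omega_n\in\R^{d-1}$ be the first unit vector for even $n$
and the second for odd $n$. Define
\[
u_n=\exp\bigl(-\Phi-n(s-n)^2+in^4\omega_n\cdot\theta\bigr).
\]
Then $\partial_tu_n=-n^4(1+\rho_n)u_n$ and $\partial_t^2u_n=n^8(1+r_n)u_n$, where
\[
\rho_n=(s/n)^4-1+2n^{-3}(s-n)s\log^2s,\qquad r_n=(1+\rho_n)^2-1-n^{-4}s\log^2s\;\partial_s\rho_n .
\]
For $|s-n|\leq1$ the functions $\rho_n$, $r_n$ and their first derivatives in $s$ are $O(1/n)$.
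Fix $\chi\in C_c^\infty(-1,1)$ with $\chi=1$ on $[-\frac34,\frac34]$ and write $\chi_n=\chi(s-n)$. Set
\[
u=\sum_{n\geq1}\chi_nu_n,\qquad r^\pm=\sum_{(-1)^n=\pm1}\chi_nr_n,\qquad\rho^\pm=\sum_{(-1)^n=\pm1}\chi_n\rho_n .
\]
At each point, each of the sums $r^\pm$ and $\rho^\pm$ has at most one nonzero term. Since $\Phi\geq s$ for large $s$, and derivatives
only produce powers of $s$, the function $u$ extends smoothly by zero to $t\geq3$.

We define $p$ by specifying $L=\divv p\nabla$. If $d\geq3$, let $L=\Delta+r^+\partial_{\theta_1}^2+r^-\partial_{\theta_2}^2$.
If $d=2$, let $L=\partial_t^2+\partial_\theta(p_1\partial_\theta+p_2\partial_t)$, where $p_1(t)$ and $p_2(t)$ solve the two linear equations
\[
p_1\pm i(1+\rho^\pm)p_2=1+r^\pm .
\]
In both cases $Lu_n=0$ for $|s-n|\leq\frac34$. Further, $\|p-I\|=O(1/s)$ and $\|dp/dt\|=O(\log^2s)$.
Let $\varepsilon>0$ be small. If $s(t)\geq1/\varepsilon$, then $\|p(t+\varepsilon)-p(t)\|=O(\varepsilon)$. Otherwise
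$\log s\leq2\log(1/\varepsilon)$ on $[t,t+\varepsilon]$ and the difference is $O(\varepsilon\log^2\varepsilon)$. This proves (a).

For given $t<3$ choose consecutive integers $m$ and $n$, in either order, with $|s-m|\leq\frac12\leq|s-n|\leq1$.
Near $t$ one has $u=u_m+\chi_nu_n$, and $|u_n|\leq e^{1/4}|u_m|$ at $t$. If $d\geq3$, then $|\omega_m\cdot\nabla_\theta u|=m^4|u_m|$.
If $d=2$, then
\[
\bigl(\partial_t-i\omega_n(1+\rho_n)\partial_\theta\bigr)u=-m^4(2+\rho_m+\rho_n)u_m+(\partial_t\chi_n)u_n
\]
and $\partial_t\chi_n=O(m\log^2m)$. So $|\nabla u|\geq|u_m|>0$ in both cases. Finally, $Lu=L(\chi_nu_n)$ vanishes unless
$|s-n|\geq\frac34$. In that case $|s-m|\leq\frac14$ and
\[
|Lu|\leq C'n^8|u_n|\leq C'n^8e^{(m-9n)/16}|u_m|\leq C|\nabla u| .\qedhere
\]
\end{proof}

For $i\in\{D,B\}$ define $T_i\colon V_i\to V_i^*$ by $T_if=\ga_i(f,\cdot)$. It is a Fredholm operator, and its adjoint
$T_i^*\colon V_i\to V_i^*$ belongs to the dual form. For open $U\subset\Omega$ we regard $L_2(U)$ as a subspace of $L_2(\Omega)\subset V_i^*$.

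\begin{lemma}\label{lsolv}
Let $U\subset\Omega$ be open, let $h\in L_2(\Omega)$ and let $\ell$ be an antilinear functional on a finite-dimensional space
$L\subset L_2(\Omega)$. Suppose that $\ell(T_i^*v)=(h,v)$ for all $v\in V_i$ with $v|_U=0$ and $T_i^*v\in L$. Then there is an $f\in V_i$
such that $T_if-h\in L_2(U)$ and $(f,g)=\ell(g)$ for all $g\in L$.
\end{lemma}

\begin{proof}
The range of the bounded map $(f,\psi)\mapsto(T_if-\psi,(f,\cdot)|_L)$ from $V_i\times L_2(U)$ into $V_i^*\times L^*$ has finite codimension,
so it is closed. If $(v,g)\in V_i\times L$ annihilates the range, then $v|_U=0$ and $T_i^*v=-g$. Hence $(h,v)+\ell(g)=0$.
So the element with components $h$ and $\ell$ is in the range.
\end{proof}

\begin{lemma}\label{lpert}
Let $T,S$ be bounded operators between two Hilbert spaces, where $T$ has closed range and finite-dimensional kernel.
Then $\dim\ker T'\leq\dim\ker T$ for all $T'$ close to $T$. If $\dim\ker(T+\varepsilon S)=\dim\ker T$ for all small $\varepsilon>0$,
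then $S(\ker T)\subset\ran T$.
\end{lemma}

\begin{proof}
Since $T$ is bounded below on the orthogonal complement of its kernel, the orthogonal projection $P$ onto $\ker T$ satisfies
$\|w-Pw\|\leq C\|T'-T\|\,\|w\|$ for all $w\in\ker T'$. So $P$ is injective on $\ker T'$. Now suppose that the dimensions are equal and let
$u\in\ker T$. Then $u=Pu_\varepsilon$ with $u_\varepsilon\in\ker(T+\varepsilon S)$, and $u_\varepsilon\to u$. Since
$Su_\varepsilon=-\varepsilon^{-1}Tu_\varepsilon\in\ran T$, also $Su\in\ran T$.
\end{proof}

\subsection{Adding one generalized eigenvector}

Let $O\subset\Omega$ be open. We say that $\cA$ is {\bf free} on $O$ if $(c_{kl})=I$ and all lower order coefficients vanish on $O$.
For $i\in\{D,B\}$ let $\cE_i(\cA,O)$ be the pair formed by the elements of $R_i$ and $\wt R_i$ which vanish on $O$.

We have to influence one boundary condition without influencing the other. For this we keep track of the following property.
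Let $G_i$ be an inverse of $T_i$ modulo operators of finite rank. By restriction and inclusion we regard $G_i$ as an operator from
$H^1(\Omega)^*$ into $H^1(\Omega)$. Put $K=G_D-G_B$. We say that $O$ is {\bf distinguishing} for $\cA$ if $1_OK1_O$ has infinite rank as an
operator in $L_2(\Omega)$. This does not depend on the choice of the $G_i$, and it is preserved under passing to the adjoints.

\begin{lemma}\label{ldist}
Let $O$ be distinguishing for $\cA$.
\begin{enumerate}
\item If $O$ is connected, $\cA$ is free on $O$ and $U\subset O$ is a ball, then $1_OK1_U$ has infinite rank.
\item If the coefficients of $\cA'$ and $\cA$ agree outside $O$, then $O$ is distinguishing for $\cA'$.
\end{enumerate}
\end{lemma}

\begin{proof}
`(a)'. Otherwise $K^*\phi$ is harmonic on $O$ and zero on $U$ for all $\phi$ in a subspace of $L_2(O)$ of finite codimension.
Then $1_OK^*1_O$ has finite rank.

`(b)'. Let $\Theta\colon H^1(\Omega)\to H^1(\Omega)^*$ be given by the form $\ga'-\ga$. Modulo finite rank one has
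$G_i=(I+G_i\Theta)G_i'=G_i'(I+\Theta G_i)$, and therefore
\[
K=(I+G_D\Theta)K'(I+\Theta G_B).
\]
The functional $\Theta w$ depends only on $w|_O$. It annihilates all functions that vanish on $O$, so it lies in the closure of $L_2(O)$ in
$H^1(\Omega)^*$. Hence if $1_OK'1_O$ has finite rank, then so does $1_OK1_O$.
\end{proof}

A {\bf shell} is the image $Y$ of a smooth embedding of $\T^{d-1}\times[0,4]$ into a ball whose closure is contained in $\Omega$.
Every such ball contains shells, since a hypersurface diffeomorphic to $\T^{d-1}$ is obtained from a circle by repeated revolution.
We use $(\theta,t)$ as coordinates on $Y$ and write $Y_0=\{0<t<3\}$. The set $\Omega\setminus Y$ has two components, and the one adjacent
to $\{t=4\}$ is called the {\bf far side}. It may be the inner or the outer component.

\begin{proposition}\label{pshell}
Let $\cA$ be admissible and free on a connected open set $O\subset\Omega$. Suppose that $O$ contains a shell $Y$ and its far side $O'$.
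Let the indices $1,2$ stand for $D,B$ in either order, and let $\cE^+$ be an elementary extension of $\cE_1(\cA,O)$.
Then there is an admissible $\cA'$, whose coefficients agree with those of $\cA$ outside a compact subset of the interior of $Y$,
such that the following holds.
\begin{enumerate}
\item The identity map of $\cE_1(\cA,O)$ extends to an isomorphism from $\cE^+$ onto $\cE_1(\cA',O')$.
\item Let $O''$ be open and connected with $Y\subset O''\subset O$. If a solution of $\cA'w=0$ or of $\wt\cA'w=0$ on $O''$ vanishes on a ball
in $Y_0$, then it vanishes on $O''$.
\item If $O'$ is the inner component and $O$ is distinguishing for $\cA$, then $\cE_2(\cA',O')=\cE_2(\cA,O)$ and $O'$ is distinguishing for $\cA'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\cE_i(\cA,O)=(E_i,\wt E_i)$. Passing to the adjoints if necessary, we may assume that $\cE^+=(E_1\oplus\C e,\wt E_1)$.
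Then $h=Ne\in E_1$. Everything below that concerns the index $2$ is needed only under the hypotheses of (c), and is omitted otherwise.

Fix a ball $U$ with $\overline U\subset O'$. We call $\psi\in L_2(U)$ \emph{radiating} if it is not orthogonal to all harmonic polynomials.
As $d\geq2$, every subspace of $L_2(U)$ of finite codimension contains a nonzero harmonic polynomial. So it contains radiating elements,
and is therefore spanned by them. If $w$ is supported in $\overline U$ and $-\Delta w=\psi$, then $\psi$ is not radiating.

\medskip\noindent
{\bf Step 1. A solution with a source in $U$.}
If $v\in V_1$ vanishes on $U$ and $T_1^*v\in\wt E_1$, then $v$ is harmonic on $O$, hence zero on $O$, and so $v\in\wt E_1$.
Therefore Lemma~\ref{lsolv} applies with $L=\wt E_1$ and $\ell=[e,\cdot]$. We obtain $f\in V_1$ with
\begin{equation}\label{ef}
T_1f-h\in L_2(U)\quad\text{and}\quad(f,g)=[e,g]\text{ for all }g\in\wt E_1 .
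\end{equation}
One may add to $f$ any element of $\cS=\{y\in V_1:T_1y\in L_2(U)\text{ and }y\perp\wt E_1\}$. All these functions are harmonic near $Y$.

Let $\Sigma=\{t=0\}$ and $x\in\Sigma$. We claim that $y(x)\neq0$ for some $y\in\cS$. Let $Q$ be a ball with centre $x$ and
$\overline Q\subset O\setminus\overline U$. Suppose that $v|_U=0$ and $T_1^*v=g+c1_Q$ with $g\in\wt E_1$. Then $v$ vanishes on the connected set
$O\setminus\overline Q$, and integration of $-\Delta v=c1_Q$ over $O$ gives $c=0$. So Lemma~\ref{lsolv}, with $L=\wt E_1\oplus\C1_Q$ and with
$h$ replaced by $0$, provides $y\in\cS$ with $(y,1_Q)=1$. The claim follows from the mean value property.
By compactness there are $y_1,\ldots,y_m\in\cS$ without a common zero on $\Sigma$.

We say that $y\in V_1$ has a \emph{partner} if there is a $y'\in V_2$ with $y'=y$ on $O$ and $T_2y'\in L_2(U)+E_2$.
The functions with a partner form a vector space. For all $\psi$ in a subspace of $L_2(U)$ of finite codimension, $y=G_1\psi$ belongs to $\cS$
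and $T_1y=\psi$. A partner of $y$ satisfies $T_2y'\in\psi+E_2$, so it differs from $G_2\psi$ by an element of a fixed finite-dimensional space.
By Lemma~\ref{ldist}(a) some element of $\cS$ therefore has no partner. We include it among the $y_j$.

Now replace $f$ by $f+\sum_j\tau_jy_j$. By the parametric transversality theorem, zero is a regular value of the restriction of this function
to $\Sigma$ for almost all $\tau\in\C^m$. So in addition to \eqref{ef} we may assume that $f$ and $\nabla f$ have no common zero on $\Sigma$,
and that $f$ has no partner.

\medskip\noindent
{\bf Step 2. Continuation by zero.}
Let $t_0$, $p$ and $u$ be as in Lemma~\ref{lplis} and let $J$ be the Jacobian matrix of the embedding that defines $Y$.
Choose $\kappa\in C_c^\infty(t_0,4)$ with $0\leq\kappa\leq1$ and $\kappa=1$ near $3$, and put $a=(1-\kappa(t))I+\kappa(t)JpJ^T$ on $Y$.
Near $\{t=3\}$ the Euclidean expression $\divv a\nabla$ differs from the expression in Lemma~\ref{lplis} by a vector field with bounded
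coefficients. Hence $|\divv(a\nabla u)|\leq C|\nabla u|$ there.

Choose $F_0\in C^\infty(Y)$ which is equal to $f$ near $\Sigma$ and to $u$ in a neighbourhood of $\{t\geq3\}$.
The common zeros of $F_0$ and $\nabla F_0$ in $Y_0$ form a compact set. Let $\chi\in C_c^\infty(Y_0)$ be equal to one near this set.
By Sard's theorem $F_0$ has arbitrarily small regular values $c\in\C$. For a sufficiently small one, $F=F_0-c\chi$ and $\nabla F$ have no common
zero in $Y_0$. In particular, $F\neq0$ on a dense subset of $Y_0$. On $Y$ define
\[
\cA'w=-\divv(a\nabla w)+r\,\bigl(\overline{\nabla F}\cdot\nabla w+\overline Fw\bigr),\qquad
r=\frac{\divv(a\nabla F)}{|F|^2+|\nabla F|^2}\text{ on }Y_0,
\]
with $r=0$ elsewhere. The lower order coefficients are bounded, smooth on $Y_0$ and zero near $\Sigma$. Put $\cA'=\cA$ outside $Y$.
Then $\cA'$ is admissible. Extend $F$ by zero to $O'$ and by $f$ to the other component of $\Omega\setminus Y$. Near $\Gamma$ it coincides
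either with $f$ or with $0$, and $h$ and the elements of $\wt E_1$ vanish on $O$. Hence $F\in V_1$ and
\begin{equation}\label{eF}
T_1'F=h\quad\text{and}\quad(F,g)=[e,g]\text{ for all }g\in\wt E_1 .
\end{equation}
In particular, $\cA'F=0$ on $O$.

Next we prove (b). By Lemma~\ref{luc} the solution $w$ vanishes on $Y_0$. So it remains a solution if the coefficients are changed on $Y_0$.
Replace the principal coefficients there by $(1-\kappa)I+\kappa JJ^T$ and the others by zero. Then all coefficients are smooth on $O$,
and Lemma~\ref{luc} gives $w=0$ on $O''$.

Write $W(w)=F\nabla w-w\nabla F$. If $W(w)=0$ on a ball in $Y_0$, then $w=cF$ on a smaller ball for some constant $c$.
So (b) with $O''=O\setminus\overline U$ has the following consequence.
\begin{itemize}
\item[$(*)$] Let $\psi$ be radiating. If $\wt\cA'v=\psi$ on $O$, then $v\neq0$ on a dense open subset of $Y_0$.
If $\cA'w=\psi$ on $O$, then $W(w)\neq0$ on a dense open subset of $Y_0$.
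\end{itemize}
Below we add to $\cA'$ differential operators which annihilate $F$ and have coefficients in $C_c^\infty(Y_0)$. As long as ellipticity is
preserved, \eqref{eF}, (b) and $(*)$ remain valid with the same proofs.

\medskip\noindent
{\bf Step 3. Removal of unwanted vectors.}
Put $E_1^+=E_1\oplus\C F$, $E_2^+=E_2$ and $V_i^0=\{w\in V_i:w|_{O'}=0\}$. For $X\in C_c^\infty(Y_0,\C^d)$ let $S_Xw=X\cdot W(w)$, and consider
\begin{equation}\label{efour}
T_i'+S_X\colon V_i^0\to V_i^*/E_i^+\quad\text{and}\quad(T_i'+S_X)^*\colon V_i^0\to V_i^*/\wt E_i
\end{equation}
for $i\in\{1,2\}$. These operators have closed ranges and finite-dimensional kernels, and the kernels contain $E_i^+$ and $\wt E_i$ respectively.
Choose $X$ such that the sum of the dimensions of the kernels is minimal, and absorb $S_X$ into $\cA'$. By Lemma~\ref{lpert}, every $S_X$,
respectively $S_X^*$, now maps the kernel of the operator in question into its range. We show that the kernels are equal to $E_i^+$ and $\wt E_i$.

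Let $w\in V_i^0$ with $T_i'w\in E_i^+$. By the Fredholm property there is a $v\in V_i$ such that $v\perp E_i^+$ and $(T_i')^*v$ is a radiating
element of $L_2(U)$. Then $v$ annihilates the range of the first operator in \eqref{efour}. So $\int X\cdot W(w)\,\overline v=0$ for all $X$.
The functions are smooth on $Y_0$, and $(*)$ gives $W(w)=0$ on $Y_0$. Hence $w=cF$ on a ball on which $F\neq0$. On this ball $\cA'w=0$, which
forces $T_i'w\in E_i$. Therefore $\cA'w=0$ on $O$, and $w=cF$ on $O$ by (b). If $i=1$, then $w-cF$ vanishes on $O$ and $T_1(w-cF)\in E_1$.
So $w-cF\in E_1$ and $w\in E_1^+$. If $i=2$ and $c\neq0$, then $c^{-1}w+(f-F)$ is a partner of $f$, because $f-F$ is supported in the compact
subset $Y\cup O'$ of $O$. This is excluded. So $c=0$ and $w\in E_2$.

Let $g\in V_i^0$ with $(T_i')^*g\in\wt E_i$. Choose $w\in V_i$ such that $w\perp\wt E_i$ and $T_i'w$ is a radiating element of $L_2(U)$.
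As before $\int X\cdot W(w)\,\overline g=0$ for all $X$. Then $g=0$ on $Y_0$ by $(*)$, and on $O$ by (b). Hence $g\in\wt E_i$.

Induction on the length of a chain now gives $\cE_i(\cA',O')=(E_i^+,\wt E_i)$. In view of \eqref{eF}, the assignment $e\mapsto F$ defines the
isomorphism in (a). We have also proved the first claim in (c).

\medskip\noindent
{\bf Step 4. The set $O'$ can be made distinguishing.}
Fix a closed ball $Q\subset Y_0$ on which $F$ has no zeros. Let $\cX$ be the real Fr\'echet space of all operators
\[
Sw=X\cdot W(w)-\divv\bigl(\overline F\,b\,W(w)\bigr),
\]
where the vector field $X$ and the real symmetric matrix function $b$ are smooth and supported in $Q$. We regard $S$ as an operator from
$H^1(\Omega)$ into $H^1(\Omega)^*$. Its principal coefficient $|F|^2b$ is real symmetric. Let $\cX_0$ be a small open neighbourhood of zero in $\cX$.
For all $S\in\cX_0$ the expression $\cA'+S$ is admissible, and the kernels in Step~3 are unchanged by Lemma~\ref{lpert}.
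So $\cA'+S$ has all properties established so far. Moreover, $G_i(S)=(I+G_i'S)^{-1}G_i'$ is an inverse of $T_i'+S$ modulo finite rank.
Put $K(S)=G_1(S)-G_2(S)$. It suffices to find $S\in\cX_0$ such that $1_UK(S)1_U$ has infinite rank. Suppose that there is none.

We use the following observation twice. Let $P\in\{U,O\}$ and suppose that $1_UK(S)1_P$ has finite rank for all $S$ in a non-empty open subset of
$\cX_0$. The rank is lower semicontinuous, so by Baire's theorem it is constant on a smaller non-empty open set. At every point $S$ of that set,
each directional derivative of $1_UK(S)1_P$ maps the kernel of this operator into its range. The derivative of $G_i(S)$ in the direction $S'$ is
$-G_i(S)S'G_i(S)$. So there are subspaces of $L_2(P)$ and $L_2(U)$ of finite codimension such that, for all $\psi$ and $\phi$ in these subspaces,
the functions $w_i=G_i(S)\psi$ and $v_i=G_i(S)^*\phi$ satisfy $(T_i'+S)w_i=\psi$, $(T_i'+S)^*v_i=\phi$, $v_1=v_2$ on $P$, and
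\begin{equation}\label{evar}
\langle S'w_1,v_1\rangle=\langle S'w_2,v_2\rangle\quad\text{for all }S'\in\cX .
\end{equation}

First take $P=U$. Let $\cX_1$ be the resulting open set and let $S\in\cX_1$. Varying $X$ and $b$ in \eqref{evar} gives
\[
W(w_1)\,\overline{v_1}=W(w_2)\,\overline{v_2}\quad\text{and}\quad
W(w_1)\odot\overline{\nabla v_1}=W(w_2)\odot\overline{\nabla v_2}
\]
on $Q$, where $\odot$ is the symmetric tensor product. Hence $W(w_1)\odot\overline{(v_2\nabla v_1-v_1\nabla v_2)}=0$ on $Q$.
The symmetric product of two nonzero vectors is nonzero. Choosing $\psi$ radiating, we conclude from $(*)$ that $v_2\nabla v_1=v_1\nabla v_2$ on $Q$.
Let $\phi$ be radiating too. Then $v_2$ does not vanish identically on $Q$, so $v_1=cv_2$ on a ball. The function $v_1-cv_2$ solves the adjoint
equation with source $(1-c)\phi$, and $(*)$ gives $c=1$. So $v_1=v_2$ on $O$ by (b). The radiating $\phi$ span a subspace of finite codimension.
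Therefore $1_OK(S)^*1_U$, and hence $1_UK(S)1_O$, has finite rank for all $S\in\cX_1$.

Now apply the observation with $P=O$ inside $\cX_1$, and fix $S$ in the resulting set. Choose $\phi$ radiating. Since $v_1=v_2$ on $O$, it follows
from \eqref{evar} with $b=0$ and from $(*)$ that $W(w_1-w_2)=0$ on $Q$. The function $w_1-w_2=K(S)\psi$ solves the homogeneous equation, so by (b) it
is a multiple of $F$ on $O$. This holds for all $\psi$ in a subspace of $L_2(O)$ of finite codimension. Hence $1_OK(S)1_O$ has finite rank,
which contradicts Lemma~\ref{ldist}(b).
\end{proof}

\subsection{The construction}

\begin{proof}[{\bf Proof of Theorem~\ref{treal}}]
Recall that $\lambda_0=0$. We change the coefficients in three stages and denote the expression by $\cA$ throughout.

Start with $\cA=-\Delta$ and $O=\Omega$, so that $\cE_D(\cA,O)$ is the zero pair. Choose disjoint nested shells, ordered outwards, whose far sides are
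the outer components. Apply Proposition~\ref{pshell}(a) successively, each time replacing $O$ by $O'$. After finitely many steps we reach a connected
open set $O_*$ on which $\cA$ is free, which contains all points of $\Omega$ near $\Gamma$, and for which
$(E_*,\wt E_*)=\cE_D(\cA,O_*)$ is isomorphic to $\cE_0$. Functions that vanish near $\Gamma$ satisfy both boundary conditions.
So also $\cE_B(\cA,O_*)=(E_*,\wt E_*)$.

Note that a function which is harmonic near $\Gamma$, and has zero trace and zero co-normal derivative, vanishes near $\Gamma$. Indeed, its extension
by zero is harmonic in a neighbourhood of $\Gamma$. It follows that $O_*$ is distinguishing. For otherwise, given a ball $U$ with
$\overline U\subset O_*$, there would be a radiating $\psi\in L_2(U)$ and solutions of $T_Dw_D=\psi$ and $T_Bw_B=\psi$ which agree on $O_*$.
Then $\Tr w_B=0$ and $\gamma_Nw_B=0$. So $w_B=0$ on $O_*\setminus\overline U$, which is impossible for a radiating $\psi$.

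In the second stage choose disjoint nested shells in a ball contained in $O_*$, ordered inwards, whose far sides are the inner components.
Apply Proposition~\ref{pshell}(a) and (c) successively, first along elementary extensions from $\cE_0$ to $\cE_D$ with $1=D$, and then along
elementary extensions from $\cE_0$ to $\cE_B$ with $1=B$. We obtain a connected open set $O$ on which $\cA$ is free, and isomorphisms from $\cE_i$ onto
$(E_i,\wt E_i)=\cE_i(\cA,O)$ for $i\in\{D,B\}$. Both extend the isomorphism from $\cE_0$ onto $(E_*,\wt E_*)$.

In the third stage fix a ball $U$ with $\overline U\subset O$. Add to $\cA$ a potential $q\in C_c^\infty(U)$ for which $\dim\ker T_D+\dim\ker T_B$ becomes
minimal. The spaces $E_i$ and $\wt E_i$ remain invariant subspaces of $R_i$ and $\wt R_i$. Fix $i$. Lemma~\ref{lpert} gives $(q'w,v)=0$ for all
$q'\in C_c^\infty(U)$, $w\in\ker T_i$ and $v\in\ker T_i^*$. So $w\overline v=0$ on $U$. By Lemma~\ref{luc}, either all such $w$ or all such $v$ vanish on $O$.
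Consider the first case, the second being symmetric. Then $\ker T_i\subset E_i$. Since $(E_i,\wt E_i)$ is non-degenerate,
$R_i=E_i\oplus(R_i\cap\wt E_i^\perp)$. The second summand is invariant and contains no eigenvector, so it is zero. Hence $R_i=E_i$, and
$\wt R_i=\wt E_i$ by comparing dimensions.

It remains to show that $(R_0,\wt R_0)=(E_*,\wt E_*)$. Clearly $E_*\subset R_0$. If the inclusion is strict, then there is a $w\in R_0\setminus E_*$ with
$\cA w\in E_*$. Then $\cA w=0$ on $O_*$, and $w$ vanishes near $\Gamma$. By analyticity it vanishes in $O_*$ up to and slightly beyond the surface
$\{t=0\}$ of the first shell of the second stage. By Proposition~\ref{pshell}(b) it vanishes in a neighbourhood of that shell. Repeat this for the following
shells, and finally use Lemma~\ref{luc} on $O$. It follows that $w=0$ on $O_*$. But then $w$ was already a generalized eigenvector at the end of the first
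stage, so $w\in E_*$. This is a contradiction. The proof for $\wt R_0$ is the same.
\end{proof}

\section{Variations}\label{S6}

The operators in Section~\ref{S5} are non-symmetric and their principal coefficients are not Lipschitz continuous.
We finish with two classes for which only a small part of the data in Theorem~\ref{tmain} can occur.
In both cases $B$ and $\lambda_0$ are arbitrary.

\subsection{Lipschitz coefficients}

Suppose that $c_{kl},b_k,c_k\in W^{1,\infty}(\Omega)$ for all $k,l\in\{1,\ldots,d\}$. This includes Schr\"odinger operators with bounded complex potentials.

\begin{theorem}\label{tlip}
The trace map is a bijection from the Jordan chains for $A_B$ at $\lambda_0$ onto the Jordan chains for $D(\cdot)-B$ at $\lambda_0$.
Moreover, $\nu=\zeta$ and $\delta=\pi$.
\end{theorem}

\begin{proof}
Extend the coefficients to a connected neighbourhood of $\overline\Omega$, preserving their regularity and the ellipticity.
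If $f\in R_0$ and $Nf=0$, then the extension of $f$ by zero solves the extended equation. So $f=0$ by Lemma~\ref{luc}.
Hence $R_0=\{0\}$, and in the same way $\wt R_0=\{0\}$. Now apply Theorem~\ref{tchain}(b) and (c).
\end{proof}

\subsection{Symmetric forms}

Now let the coefficients be merely bounded and measurable, and suppose that the form $\ga$ is symmetric. Unique continuation may fail by \cite{Fil},
and $A_B$ need not be self-adjoint. Nevertheless only Jordan blocks of size one can be lost.

\begin{theorem}\label{tsym}
If $k\geq1$, then the traces of every Jordan chain $\{f_0,\ldots,f_k\}$ for $A_B$ at $\lambda_0$ form a Jordan chain for $D(\cdot)-B$.
The partition $\nu$ is obtained from $\zeta$ by appending $\dim R_0$ parts equal to one.
\end{theorem}

\begin{proof}
The operator $A_D$ is self-adjoint. So $R_0=\wt R_0\subset\ker(A_D-\lambda_0)$, and both spaces are zero if $\lambda_0\notin\R$.
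By \eqref{eadj} one has $f_0=Nf_1\perp R_0$, so $f_0\notin R_0$. Since $R_0+\wt R_0^\perp=L_2(\Omega)$, the first claim follows from
Theorem~\ref{tchain}(a). The second follows from Theorem~\ref{tchain}(b) and the invariant decomposition $R_B=R_0\oplus(R_B\cap R_0^\perp)$.
\end{proof}

\end{document}
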